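\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Coarsening rates for motion by mean curvature]{Bounds on coarsening rates for volume preserving motion by mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study coarsening under volume preserving mean curvature flow. For systems of convex particles in $\R^n$ with a regular initial distribution, we prove that the typical radius is bounded above and below by multiples of $t^{1/2}$, pointwise in time and uniformly in the number of particles. The earlier results of Dai and of Mugnai and Seis bound the rate only from above and only in time average. The proof carries the $\beta$ function method of Conlon over to a geometric flow. We also consider a conservative Allen--Cahn equation with random initial data, where particles may collide. We show that the energy density tends to zero, and that at most times the radius of curvature of the interface is at least $t^{1/2}$, up to logarithms.
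\end{abstract}

\maketitle

\section{Introduction.}

Volume preserving mean curvature flow \cite{gage,hu} models the ripening of a precipitate when growth is limited by attachment at the particle surfaces. Each particle $K_t\subset\R^n$, $n\ge2$, moves with outward normal velocity $V$, and the particles are coupled by the conservation of their total volume:
\begin{eqnarray}
V&=&\la(t)-H, \label{A1}\\
\av{|K_t|}&=&\av{|K_0|}. \label{B1}
\end{eqnarray}
Here $H$ is the average of the principal curvatures, and $\av{\cdot}$ is the mean with respect to a probability distribution $P$ on the initial particles. A particle which has vanished counts as the empty set. The constraint determines the multiplier,
\be \label{C1}
\la(t)=\Big\langle\int_{\pa K_t}H\Big\rangle\Big/E(t),\qquad E(t)=\av{|\pa K_t|}.
\ee
If $P$ is uniform on finitely many particles, placed so far apart that they do not meet, this is the usual flow. For balls it is the model of Wagner \cite{w}.

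The system is invariant under $K_t\to a^{-1}K_{a^2t}$, so the typical radius is expected to grow like $t^{1/2}$. Equivalently the surface energy $E(t)$ should decay like $t^{-1/2}$, and the fraction $N(t)$ of surviving particles like $t^{-n/2}$. This cannot hold for all data, since a collection of equal balls is stationary.

The method of Kohn and Otto \cite{ko} shows that coarsening is not faster than expected, in a time averaged sense. It was applied to balls by Dai and Pego \cite{dp}, to convex plane curves by Dai \cite{dai}, and to general sets, under an assumption on collisions, by Mugnai and Seis \cite{ms}. It gives neither bounds at a fixed time nor lower bounds on the rate. Conlon \cite{c} obtained both for the diffusion limited Lifschitz--Slyozov--Wagner (LSW) model, and finer stability results for that model are in \cite{cd,cn}. There a particle is described by a single number. As far as we know, pointwise bounds and lower bounds have remained open for the geometric flow with non-spherical particles.

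In \S4 we establish both for convex particles, in every dimension. We prove that
\be \label{D1}
N(t)\asymp t^{-n/2},\qquad E(t)\asymp t^{-1/2},\qquad \la(t)\asymp t^{-1/2}
\ee
for all large $t$, where $\asymp$ means that the ratio lies between positive constants (Proposition \ref{P4}). The hypothesis on $P$ is given in \S2. It holds for example if the particles are dilates of an arbitrary smooth uniformly convex body by a factor uniform on $[0,1]$. It also allows certain random shapes. For $\mathcal N$ particles sampled independently from such a distribution, with high probability (\ref{D1}) holds up to time $c\,\mathcal N^{2/n}$, when a bounded number remain. The constants do not depend on $\mathcal N$.

The idea of the proof comes from \cite{c}. If the multiplier is regarded as given, the LSW evolution composes the tail $w$ of the size distribution with a convex function. An upper bound on the dilation invariant quantity
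\be \label{E1}
\beta(s)=h''(s)h(s)/h'(s)^2,\qquad h(s)=\int_s^\infty w(s')\,ds',
\ee
survives any such composition. This yields a reverse Jensen inequality, uniformly in time, and hence a pointwise upper bound on the rate. A lower bound on $\beta$ prevents collapse to particles of equal size, but it is harder to propagate.

For the flow (\ref{A1}), the convexity is supplied by the concavity of the flow with respect to Minkowski addition. To propagate the lower bound we follow, as in \cite[\S5]{c}, the intervals on which $w$ decreases by a factor $2$. We use barriers to show that they expand almost as they would for balls. We then control the ratio of adjacent intervals by an argument resembling the Koebe principle of one dimensional dynamics. Unlike the argument in \cite{c}, this does not need $\beta$ to have a limit, or to be at most $1$, at the end of the support.

At positive volume fraction particles collide and convexity is lost. One step of the proof still applies: for a given multiplier, nearby solutions separate exponentially fast as long as their curvature is large. In \S5 we use this for the conservative Allen--Cahn equation
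\be \label{F1}
\pa_tu=\Delta u+2u(1-u^2)+\la(t)(1-u^2),\qquad x\in\R^n,
\ee
where $\la(t)$ keeps the spatial mean of $u-u^3/3$ constant. This is a phase field approximation to volume preserving mean curvature flow \cite{go,ta}. We take initial data built from independent random variables, with any volume fraction. Let $e(t)$ be the energy density and $\kappa(t)$ the root mean square curvature of the interface. We prove in Proposition \ref{P5} that
\be \label{G1}
e(T)\le\frac C{\log T},\qquad |\la(t)|+\kappa(t)\le\frac{C\log^2T}{\sqrt T},
\ee
the second inequality holding for all $t\le T$ outside a set of measure $CT/\log T$. For $n=2$ we deduce that at these times the domains have size at least $T^{1/3}$, up to logarithms (Proposition \ref{P6}). We know of no earlier lower bound on coarsening for this equation.

The second inequality of (\ref{G1}) has the predicted exponent, and the first has the order expected for $n=1$ \cite{cp}. However, for $n\ge2$ the results of \S5 fall short of the full law $e(t)\asymp t^{-1/2}$. They do not exclude that most of the energy lies in stacks of nearly flat interfaces.

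Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{The $\beta$ Function and the Initial Data}

Let $w_0(s)=P(X>s)$, where $X$ is a positive random variable with finite mean and with a continuous density on $[0,s_\infty)$, $s_\infty=\|X\|_\infty\le\infty$. Let $\beta_0$ be the function (\ref{E1}) for $w=w_0$. We assume that
\be \label{A2}
0<\inf\beta_0(\cdot)\le\sup\beta_0(\cdot)<n/(n-1).
\ee
For $w_0(s)=(1+s)^{-\alpha}$ the last inequality says that $X^n$ has finite mean. Define $s_k$ by $w_0(s_k)=2^{-k}$, $k\ge0$, and put $J_k=s_{k+1}-s_k$.

\begin{lem} \label{L21}
There is a $\gamma$ with $0<\gamma<1/n$ such that
\be \label{B2}
J_{k+1}\ge cJ_k,\qquad J_j\le C2^{\gamma(j-k)}J_k,\qquad j\ge k\ge0.
\ee
\end{lem}
\begin{proof}
The function $\mu=h/w_0$ satisfies $\mu'=\beta_0-1$ and $-w_0'/w_0=\beta_0/\mu$. In the variable $v=-\log_2w_0(s)$ we therefore have
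$$
\frac{ds}{dv}=\frac{\mu\log2}{\beta_0},\qquad \frac{d\log_2\mu}{dv}=1-\frac1{\beta_0}.
$$
By (\ref{A2}) the last expression lies in an interval $[-C,\gamma]$ with $0<\gamma<1/n$. Hence $J_k\asymp\mu(s_k)$, and (\ref{B2}) follows.
\end{proof}

If the $s_k$ are mapped by a concave increasing function, their differences still satisfy the second inequality of (\ref{B2}). This is the form in which we use the monotonicity of $\sup\beta$ found in \cite{c}. The first inequality is not inherited in this way.

By a {\it body} we mean a compact convex set with smooth boundary and positive principal curvatures. Let $\Om(s)=\Om_0+s\Om_1$, $s>0$, where $\Om_1$ is a body with the origin in its interior, and $\Om_0$ is a body or $\{0\}$. We assume that
\be \label{C2}
\text{either $s_\infty<\infty$, or $\Om_1$ is a ball centered at the origin.}
\ee
A distribution $P$ on bodies is {\it regular up to level} $m$, where $1\le m\le\infty$, if for some such $w_0,\Om(\cdot)$ and some constant $C_0$,
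\begin{eqnarray}
P(K_0\not\subset\Om(s_k))&\le&C_02^{-k}\quad\text{for all }k\ge1, \label{D2}\\
P(K_0\supset\Om(s_k))&\ge&2^{-k}/C_0\quad\text{for }1\le k\le m. \label{E2}
\end{eqnarray}
The inclusions need only hold after a translation of $K_0$.

\begin{ex}
The following distributions are regular with $m=\infty$.

(a) $K_0=X\Om_1$, where $X$ is bounded and satisfies (\ref{A2}). If $X$ is uniform on $[0,1]$ then $\beta_0\equiv1/2$.

(b) $K_0=\xi_1A_1+\dots+\xi_qA_q$, where the $\xi_i$ are independent and uniform on $[0,1]$, and the $A_i$ are bodies with the origin in their interiors. Take $\Om(s)=s\sum A_i$ and $w_0(s)=(1-s)^q$. Indeed $K_0\supset\Om(s)$ if all $\xi_i\ge s$, while $K_0\not\subset\Om(s)$ implies that all $1-\xi_i\le C(1-s)$.

(c) $K_0=XA$, where $A$ is any random body lying between two fixed balls about the origin, and $P(X>s)=(1+s)^{-\alpha}$, $\alpha>n$. Here we take $\Om(s)$ to be the ball of radius $s$.
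\end{ex}

Condition (\ref{C2}) is a real restriction. It leaves out, for instance, dilates of a non-spherical body by an exponential variable.

\begin{ex}
Sample $\mathcal N$ bodies independently from a distribution which is regular with $m=\infty$, and let $\delta>0$. For large $\mathcal N$, with probability at least $1-\delta$, the empirical distribution is regular up to a level $m$ with $2^m\ge c\,\mathcal N$. The constants depend on $\delta$ but not on $\mathcal N$. To see this, note that the events in (\ref{D2}) decrease with $k$. The ratio of their frequency to their probability is therefore a nonnegative martingale in $k$, and Doob's inequality gives (\ref{D2}). By Chebyshev's inequality, the event in (\ref{E2}) has frequency below half its probability with chance at most $4C_02^k/\mathcal N$. We sum this over $k\le m$.
\end{ex}

\section{The Flow with a Given Multiplier}

In this section $\la(\cdot)\ge0$ is an arbitrary locally bounded measurable function. Let $S(\nu,t)$, $|\nu|=1$, be the support function of $K_t$. The principal radii of curvature are the eigenvalues of $r=\nabla^2S+SI$, and (\ref{A1}) becomes
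\be \label{A3}
\pa_tS=\la(t)-H[S],\qquad H[S]=\operatorname{tr}(r^{-1})/(n-1).
\ee
The operator $H$ is convex, and the derivative of $-H$ at $S$ is the elliptic operator
$$
\cL_S\eta=\operatorname{tr}\left[r^{-1}(\nabla^2\eta+\eta I)r^{-1}\right]/(n-1).
$$
We have $\cL_SS=H$, and $Q=\cL_S1$ satisfies $H^2\le Q\le(n-1)H^2$. Hence for any function $a(t)>0$,
\be \label{B3}
(\pa_t-\cL_S)(S-a)=\la-\dot a-2H+aQ\ \ge\ \la-\dot a-1/a.
\ee

A solution remains a body until its inradius tends to $0$, at which time we say that it vanishes. This is standard \cite{gage,hu,lsa}, and we recall the reason. If the inradius does not tend to $0$ at a finite time, then on a final time interval the solution contains a fixed ball of radius $2a$, which we center at the origin. Since $(\pa_t-\cL_S)H=-\la Q\le0$, the maximum principle applied to $H/(S-a)$ and (\ref{B3}) bound $H$, as in \cite{tso}. By convexity and rotation invariance of $H$ we have $(\pa_t-\cL_S)\Delta S\le0$, which bounds $r$ from above. The equation is then concave and uniformly parabolic, and Krylov's estimates continue the solution.

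We call the average $\rho(t)$ of $S(\cdot,t)$ over the sphere the {\it mean radius}. Urysohn's inequality gives $|K_t|\le C\rho^n$. The average of $\operatorname{tr}r/(n-1)$ is also $\rho$, so Jensen's inequality gives
\be \label{C3}
\dot\rho\le\la-1/\rho.
\ee

\begin{lem} \label{L31}
(a) The flow preserves inclusion. For $0<\alpha<1$, the evolution of $\alpha K_0+(1-\alpha)K_0'$ contains $\alpha K_t+(1-\alpha)K_t'$, as long as $K_t$ and $K'_t$ have not vanished.

(b) If $|S(\nu,t)-S(\nu',t)|\le A|\nu-\nu'|/2$ for all $\nu,\nu'$ at $t=0$, then the same holds for $t>0$. In particular $|S-\rho|\le A$.
\end{lem}
\begin{proof}
Part (a) follows from the maximum principle, since a convex combination of solutions of (\ref{A3}) is a subsolution. Part (b) is the reflection argument of Chow and Gulliver \cite{cg}. Let $R$ be the reflection in the plane orthogonal to a unit vector $b$. Then $S(R\nu,t)+A\,b\cdot\nu$ solves (\ref{A3}). It equals $S(\nu,t)$ on the equator $b\cdot\nu=0$, and initially it is at least $S$ on the hemisphere $b\cdot\nu\ge0$. It therefore remains so. Any two points of the sphere are related by such a reflection.
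\end{proof}

The difference of two nearby balls of radius $\rho$ grows at the rate $\rho^{-2}$. The next lemma extends this to bodies, without any assumption on their curvature.

\begin{lem} \label{L32}
Let $S\le S'$ be solutions on $[t',t'']$ with mean radii $\rho,\rho'$, such that $|S-\rho|\le A$ and $|S'-\rho'|\le A$. Put $\eta=S'-S$ and let $\sigma>A$. Then
\be \label{D3}
\min\eta(\cdot,t'')\ \ge\ \frac{\sigma-A}{\sigma+A}\,\min\eta(\cdot,t')\,\exp\left[\frac{\sigma}{\sigma+A}\int_{t'}^{t''}\frac{dt}{\rho'(\rho'+\sigma)}\right].
\ee
If in addition $\rho>\sigma$ on $[t',t'']$, then
\be \label{E3}
\max\eta(\cdot,t'')\ \le\ \frac{\sigma+A}{\sigma-A}\,\max\eta(\cdot,t')\,\exp\left[\frac{\sigma}{\sigma-A}\int_{t'}^{t''}\frac{dt}{\rho(\rho-\sigma)}\right].
\ee
\end{lem}
\begin{proof}
Convexity of $H$ gives $\cL_{S'}\eta\le\pa_t\eta\le\cL_S\eta$. The function $v=\rho'+\sigma-S'$ takes values in $[\sigma-A,\sigma+A]$. From (\ref{B3}) and (\ref{C3}),
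$$
(\pa_t-\cL_{S'})v\ \le\ \frac1{\rho'+\sigma}-\frac1{\rho'}\ \le\ -\frac\sigma{\sigma+A}\,\frac{v}{\rho'(\rho'+\sigma)}.
$$
Thus $v$, multiplied by the exponential in (\ref{D3}) with upper limit $t$, is a subsolution for $\pa_t-\cL_{S'}$. Comparing it with $\eta$ gives (\ref{D3}). In the same way $v=S-\rho+\sigma$ takes values in $[\sigma-A,\sigma+A]$ and satisfies
$$
(\pa_t-\cL_S)v\ \ge\ \frac1\rho-\frac1{\rho-\sigma}\ \ge\ -\frac\sigma{\sigma-A}\,\frac{v}{\rho(\rho-\sigma)},
$$
which gives (\ref{E3}).
\end{proof}

\section{Pointwise Bounds for Convex Particles}

\begin{proposition} \label{P4}
Let $P$ be regular up to level $m\le\infty$. Suppose that $\la(\cdot)\ge0$ is locally bounded and that (\ref{A1})--(\ref{C1}) hold. Then (\ref{D1}) holds for $C\le t\le c\,2^{2m/n}$. All the constants depend only on $n,w_0,\Om_0,\Om_1$ and $C_0$.
\end{proposition}

We shall prove this through three lemmas. We may assume $m$ is large, since otherwise the range of $t$ is empty for small $c$.

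Let $K(s,t)$, $0<s<s_\infty$, be the evolution of $\Om(s)$ with the multiplier $\la(\cdot)$. Let $S(s,t)$ be its support function and $\rho(s,t)$ its mean radius. By Lemma \ref{L31}, both are increasing and concave in $s$ on the set of bodies which have not vanished. By (\ref{C2}) there is a constant $A\ge1$ such that $|S-\rho|\le A$ for all $s,t$.

Let $t_k\le\infty$ be the time at which $K(s_k,\cdot)$ vanishes, and let $t_0=0$. We write
$$
I_k=[t_{k-1},t_k),\quad \ell_k=2^{k/n},\quad \rho_k(t)=\rho(s_k,t),\quad d_k(t)=\rho_{k+1}(t)-\rho_k(t).
$$
Our goal is to show that $t_k\asymp\ell_k^2$. The first lemma plays the part of the reverse Jensen inequality in \cite{c}.

\begin{lem} \label{L41}
There is a constant $c_0>0$ such that
\begin{eqnarray}
\rho_{k+1}(t)&\ge&c_0\ell_k\quad\text{for }t\in I_k,\ k\ge1, \label{A4}\\
\rho_k(t)&\le&C\ell_k\quad\text{for }t<t_k,\ 1\le k\le m. \label{B4}
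\end{eqnarray}
If $t\in I_k$ and $C\le k<m$, then
\be \label{C4}
N(t)\asymp\ell_k^{-n},\qquad E(t)\asymp\ell_k^{-1},\qquad\la(t)\asymp\ell_k^{-1}.
\ee
\end{lem}
\begin{proof}
From (\ref{B2}), (\ref{D2}), (\ref{E2}) and (\ref{B1}) we have $\av{|K_t|}\asymp1$. For $t<t_k$, $k\le m$, the inequality (\ref{E2}) gives $\av{|K_t|}\ge c2^{-k}(\rho_k-A)_+^n$, whence (\ref{B4}).

Let $t\in I_k$. Since $\rho(\cdot,t)$ is concave and positive on $[s_k,s_\infty)$, Lemma \ref{L21} yields
\be \label{D4}
\rho_j\ \le\ \rho_{k+1}\,\frac{s_j-s_k}{J_k}\ \le\ C2^{\gamma(j-k)}\rho_{k+1},\qquad j>k.
\ee
If $k>1$, the particles initially contained in $\Om(s_{k-1})$ have vanished. We sort the others according to the least $j$ with $K_0\subset\Om(s_j)$. By (\ref{D2}), (\ref{D4}) and $n\gamma<1$,
$$
\av{|K_t|}\ \le\ C\sum_{j\ge k}2^{-j}\rho_j^n\ \le\ C2^{-k}\rho_{k+1}^n.
$$
This proves (\ref{A4}).

For nonempty convex sets the quantities $1$, $\int_{\pa K}H$ and $|\pa K|$ are monotone under inclusion, and homogeneous of degrees $i=0,\,n-2,\,n-1$. The same summation bounds their means above by $C2^{-k}\ell_k^i$. For large $k$ the body $K(s_{k+1},t)$ contains a ball of radius $c_0\ell_k/2$, so by (\ref{E2}) their means are at least $c2^{-k}\ell_k^i$. This and (\ref{C1}) give (\ref{C4}).
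\end{proof}

We fix $k_0$ such that $\ell_{k_0}^{1/2}\ge\max(2A,8/c_0)$. The next lemma gives the upper bound on the rate of coarsening, and the lower bound up to a logarithm.

\begin{lem} \label{L42}
For $1\le k<m$ we have $t_k<t_{k+1}$ and $t_k\le Ck\ell_k^2$. For $k_0\le k<m$ we have $t_{k+1}-t_k\ge c\ell_k^2$.
\end{lem}
\begin{proof}
Initially $S(s_{k+1},0)-S(s_k,0)\ge cJ_k\ge ce^{-Ck}$. We apply (\ref{D3}) with $\sigma=2A$, using (\ref{B4}). For $t<t_k$ we obtain
$$
C\ell_k\ \ge\ d_k(t)\ \ge\ \min\,[S(s_{k+1},t)-S(s_k,t)]\ \ge\ c\exp\left[ct/\ell_k^2-Ck\right].
$$
Hence $t_k\le Ck\ell_k^2$. The same inequality keeps the inradius of $K(s_{k+1},t)$ away from $0$ for $t<t_k$, so $t_{k+1}>t_k$.

If $k\ge k_0$ and $t\in I_k$, then $K(s_{k+1},t)$ contains a ball of radius $c_0\ell_k/2$. Since $\la\ge0$, this ball lives for a further time $c\ell_k^2$. Now let $t\uparrow t_k$.
\end{proof}

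To remove the logarithm we need the rate of expansion precisely. Put
$$
\Theta(s,t)=\int_{t_{k_0}}^t\rho(s,t')^{-2}\,dt'.
$$
This function is decreasing and continuous in $s$ in the range considered below.

\begin{lem} \label{L43}
Let $t_{k_0}\le t<t_{m-1}$ and $s_{k_0+2}\le s<s'<s_\infty$. Suppose that $K(s,t)$ has not vanished, and that $\rho(s,t')\ge c_0\ell_j/4$ whenever $t'\in I_j\cap[t_{k_0},t]$. Then
\be \label{E4}
c(s'-s)e^{\Theta(s',t)}\ \le\ S(s',t)-S(s,t)\ \le\ C(s'-s)e^{\Theta(s,t)}.
\ee
In particular $\pa_s\rho\asymp e^{\Theta}$ almost everywhere in this range.
\end{lem}
\begin{proof}
At $t=t_{k_0}$ the lower bound follows from (\ref{D3}). The upper bound follows from concavity, since the difference quotient is at most $[S(s_{k_0+2},t)-S(s_{k_0+1},t)]/J_{k_0+1}\le C$.

On each interval $I_j\cap[t_{k_0},t]$, $j>k_0$, we apply Lemma \ref{L32} with $\sigma=\ell_j^{1/2}$. There $\sigma\ge2A$ and $\rho\ge2\sigma$. The prefactors in (\ref{D3}), (\ref{E3}) are $\exp[O(\ell_j^{-1/2})]$. The integrands, together with the factors in front of the integrals, differ from $\rho'^{-2}$ and $\rho^{-2}$ respectively by $O(\ell_j^{-5/2})$. By Lemma \ref{L42} the length of $I_j$ is at most $Cj\ell_j^2$. The total error in the exponent is therefore at most $C\sum_jj\ell_j^{-1/2}<\infty$.
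\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Fix $k$ with $k_0+1\le k\le m-4$. We shall show that
\be \label{F4}
t_{k+3}-t_{k+2}\le C\ell_k^2.
\ee
Put $z_i(t)=\int_{s_i}^{s_{i+1}}e^{\Theta(s,t)}ds$. Then $z_i\asymp d_i$ whenever Lemma \ref{L43} applies with $s=s_i$.

We first consider $t_{k_0}\le t<t_k$. By (\ref{A4}), Lemma \ref{L43} applies for all $s\ge s_{k+1}$. For $s\le s_{k+2}$ we have $\rho^{-2}\ge\rho_{k+2}^{-2}+2(\rho_{k+2}-\rho)\rho_{k+2}^{-3}$. Hence
$$
\dot z_{k+1}\ \ge\ \frac{z_{k+1}}{\rho_{k+2}^2}+\frac c{\rho_{k+2}^3}\int_{s_{k+1}}^{s_{k+2}}(\rho_{k+2}-\rho)\,\pa_s\rho\,ds\ =\ \frac{z_{k+1}}{\rho_{k+2}^2}+\frac{c\,d_{k+1}^2}{2\rho_{k+2}^3}.
$$
On the other hand $\dot z_{k+2}\le z_{k+2}/\rho_{k+2}^2$. The ratio $q=z_{k+2}/z_{k+1}$ therefore satisfies
$$
\dot q\ \le\ -\frac{c\,z_{k+2}\,d_{k+1}^2}{z_{k+1}^2\,\rho_{k+2}^3}\ \le\ -\frac{c\,d_{k+2}}{\rho_{k+2}^3}.
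$$
Since $q>0$ and $q(t_{k_0})=J_{k+2}/J_{k+1}\le C$, we conclude that
\be \label{G4}
\int_{t_{k_0}}^{t_k}\frac{d_{k+2}}{\rho_{k+2}^3}\,dt\le C.
\ee

Next let $t^*$ be the first time after $t_k$ at which $\rho_{k+2}=c_0\ell_k/2$. Such a time exists, because $\limsup\rho_{k+2}\le A<c_0\ell_k/2$ as the body vanishes. By (\ref{A4}) we have $t^*\in I_{k+2}$ and $\rho_{k+3}(t^*)\ge c_0\ell_k$, so that
\be \label{H4}
d_{k+2}(t^*)\ge c_0\ell_k/2.
\ee
Since $\ell_{k+2}\le2\ell_k$, Lemma \ref{L43} applies for $s\ge s_{k+2}$ and $t\le t^*$. On $[t_k,t^*]$ the bound (\ref{B4}) gives $\dot z_{k+2}\ge cz_{k+2}/\ell_k^2$. Hence
$$
\int_{t_k}^{t^*}d_{k+2}\,dt\ \le\ C\ell_k^2\,z_{k+2}(t^*)\ \le\ C\ell_k^3.
$$
Thus (\ref{G4}) remains true with upper limit $t^*$. Concavity and (\ref{B2}) give $\rho_{k+4}-\rho_{k+2}\le Cd_{k+2}$, whence
$$
\Theta(s_{k+2},t^*)-\Theta(s_{k+4},t^*)\ \le\ 2\int_{t_{k_0}}^{t^*}\frac{\rho_{k+4}-\rho_{k+2}}{\rho_{k+2}^3}\,dt\ \le\ C.
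$$
We now use the first inequality of (\ref{B2}), with (\ref{E4}) and (\ref{H4}). At time $t^*$,
$$
S(s_{k+4},t^*)-S(s_{k+3},t^*)\ge cJ_{k+3}e^{\Theta(s_{k+4},t^*)}\ge cJ_{k+2}e^{\Theta(s_{k+2},t^*)}\ge c\,d_{k+2}(t^*)\ge c\ell_k.
$$
So the distribution of sizes has not collapsed.

Finally we apply (\ref{D3}) with $\sigma=2A$, starting from time $t^*$. For $t^*\le t<t_{k+3}$ it gives
$$
C\ell_k\ \ge\ d_{k+3}(t)\ \ge\ c\ell_k\exp\left[c(t-t^*)/\ell_k^2\right].
$$
As $t^*<t_{k+2}$, this proves (\ref{F4}). Summing (\ref{F4}) and using Lemma \ref{L42}, we obtain $t_k\asymp\ell_k^2$ for $k_0<k<m$. The result now follows from (\ref{C4}).
\end{proof}

\begin{rem}
As in \cite{c}, the conservation law enters only weakly. The bounds on $N$ and $E$ hold for any locally bounded $\la\ge0$ under which $\av{|K_t|}$ stays between two positive constants.
\end{rem}

\section{Lower Bounds at Positive Volume Fraction}

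We turn to (\ref{F1}), and allow any $n\ge1$. The initial data are
\be \label{A5}
u(x,0)=\tanh\vp_0(x),\qquad\vp_0(x)=\sum_{k\in\Z^n}\xi_k\,\chi(x/L-k).
\ee
Here $\chi\ge0$ is smooth with compact support, and $\sum_k\chi(\cdot-k)=1$. The $\xi_k$ are independent and identically distributed in a bounded interval, and have a bounded density. We take $L$ so large that $|\nabla\vp_0|\le1$ for all values of the $\xi_k$ in this interval. Constants may now depend on all of these data.

In this section $\av{\cdot}$ denotes the expectation of the average over the cube $[0,L]^n$. By the ergodic theorem it is almost surely the spatial mean. The mean of a divergence is zero, so we may integrate by parts. We write
$$
u=\tanh\vp,\quad g=1-u^2,\quad p=1-|\nabla\vp|^2,\quad V=\pa_t\vp,\quad\cL=g^{-2}\nabla\cdot(g^2\nabla).
$$
Thus $\cL=\Delta-4u\nabla\vp\cdot\nabla$. Equation (\ref{F1}) and its derivative give
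\be \label{B5}
V=\Delta\vp+2up+\la,\qquad(\pa_t-\cL)p=2|D^2\vp|^2-4gp(1-p).
\ee
The maximum principle shows that $0\le p\le1$, as in \cite{il}. The energy density is
$$
e(t)=\av\omega,\qquad\omega=\tfrac12(|\nabla u|^2+g^2)=g^2(1-p/2).
$$

Conservation of $\av{u-u^3/3}$ means that $\av{g^2V}=0$, or $\la=-4\av{u\omega}/\av{g^2}$. Hence $\la$ is deterministic, $|\la|\le4$, and $|\vp|\le C+6t$. Picard iteration on this formula for $\la$ gives a unique global solution. The derivatives $\pa_i\vp$ are bounded solutions of the linear equation (\ref{F5}) below, whose coefficients are bounded. So $D^2\vp$ and $V$ are bounded, uniformly in time.

We shall use the quantities
$$
G=\av{g^2},\quad G_3=\av{g^3},\quad D=\av{g^2V^2},\quad\Ga=\av{g^2|D^2\vp|^2}+\av{g^3p}.
$$
They satisfy $G/2\le e\le G$ and $G^{3/2}\le G_3\le G$. From (\ref{F1}),
\be \label{C5}
\pa_t\omega=\nabla\cdot(g^2V\nabla\vp)+g^2V(\la-V),\qquad\dot e=-D.
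\ee
If $\mathrm{II}$ is the second fundamental form of the level sets of $u$, the mean square curvature is defined by $\kappa^2=\av{|\mathrm{II}|^2|\nabla u|^2}/e$. Since $|\mathrm{II}|\,|\nabla\vp|\le|D^2\vp|$, we have $\kappa^2\le\Ga/e$.

\begin{proposition} \label{P5}
There is a set $\Sigma\subset[0,\infty)$ such that, for all $T\ge3$,
\be \label{D5}
|\Sigma\cap[0,T]|\le CT^{2/3}\log^3T,\qquad\int_{[0,T]\setminus\Sigma}\left[\la^2+\frac\Ga e\right]dt\le C\log^3T.
\ee
Furthermore,
\be \label{E5}
\int_0^T\Ga\,dt\le C\log^3T,\qquad e(T)\le\frac C{\log T}.
\ee
\end{proposition}

Chebyshev's inequality now gives (\ref{G1}). The proof follows the pattern of Lemma \ref{L42}. We regard $\la(\cdot)$ as given, and let $\theta$ be the derivative of $\vp$ when the same constant is added to all the $\xi_k$. Then
\be \label{F5}
\pa_t\theta=\cL\theta+2gp\,\theta,\qquad\theta(\cdot,0)=1,
\ee
so $1\le\theta\le e^{2t}$. We show that $\theta$ is polynomially bounded in mean, while curvature makes it grow exponentially. The first bound uses the device of Wegner's estimate \cite{we}.

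\begin{lem} \label{L51}
For $0\le t\le T$, $T\ge3$, we have $\av{g\theta}\le CT^n$ and $G_3\ge c/T$.
\end{lem}
\begin{proof}
We have $\theta=\sum_k\theta_k$, where $\theta_k=\pa\vp/\pa\xi_k\ge0$ solves (\ref{F5}) with initial data $\chi(\cdot/L-k)$. For any unit vector $\nu$ the function $e^{7t-\nu\cdot x}$ is a supersolution of (\ref{F5}). Hence
\be \label{G5}
\theta_k(x,t)\le Ce^{7t-|x-Lk|}.
\ee
Now $g\theta_k=\pa u/\pa\xi_k$, and $u$ is an increasing function of $\xi_k$ with values in $(-1,1)$. The expectation of $g\theta_k$ is therefore at most twice the supremum of the density of $\xi_k$. We use this for $|x-Lk|\le8T$, and (\ref{G5}) for the other $k$, to obtain the first bound.

For the second, put $f(y)=\int_0^y(\cosh y')^{-6}dy'$, so that $|\nabla f(\vp)|\le g^3$. Let $\Phi_z$ be the average of $f(\vp)$ over $z+[0,L]^n$, where $z\in L\Z^n$. The expectation of $|\Phi_0-\Phi_z|$ is at most $|z|G_3$. Let $\delta>0$. By (\ref{G5}) there is a $z$ with $|z|\le C_\delta T$ such that $\Phi_0,\Phi_z$ are within $\delta$ of two independent, identically distributed variables. Using also the Poincar\'e inequality on the cube, we get
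$$
\av{|f(\vp)-\av{f(\vp)}|}\le C_\delta TG_3+4\delta.
$$
If $\delta$ and then $TG_3$ are small, $u$ is thus close in mean to a constant. This constant is close to $\pm1$, because $G_3$ is small. That contradicts the conservation of $\av{u-u^3/3}$, whose value lies strictly between $-2/3$ and $2/3$.
\end{proof}

Put $b(t)=G_3/G$, and let $\Sigma=\{t:b(t)\le1/12\}$.

\begin{lem} \label{L52}
At all times $\la^2G_3\le C(\Ga+D)$. On $\Sigma$ we have $G_3\le C(\Ga+D)$.
\end{lem}
\begin{proof}
The first inequality follows by squaring $\la=V-\Delta\vp-2up$ and averaging against $g^3$. It implies the second if $|\la|\ge1$. Suppose that $|\la|\le1$. We multiply (\ref{B5}) by $ug^2$ and integrate by parts:
$$
\av{ug^2(V-\la)}=\av{u^2g^2(4-2p)}-\av{g^3(1-p)}\ \ge\ 2G-3G_3.
$$
The left side is at most $\sqrt{GD}+G$, so $G\le6G_3+D$. On $\Sigma$ this gives $G_3\le G\le2D$.
\end{proof}

The next inequality is a time dependent relative of the stability inequality of Sternberg and Zumbrun \cite{sz}.

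\begin{lem} \label{L53}
Let $Y=\log\theta+p/4$, $Z=\av{\omega Y}$ and $M=(n+4)\log T$. Then for $0\le t\le T$,
\be \label{H5}
0\le Z\le CMe,\qquad\dot Z\ \ge\ \frac\Ga{16}-\frac{CM^2D}b-\frac C{T^3}.
\ee
\end{lem}
\begin{proof}
From (\ref{B5}) and (\ref{F5}),
$$
(\pa_t-\cL)Y\ \ge\ |\nabla\log\theta|^2+\tfrac12|D^2\vp|^2+gp.
$$
We have $\omega\ge g^2/2$, and $\av{\omega\cL Y}=\frac12\av{g^2\nabla p\cdot\nabla Y}$. Put $\Xi=\nabla Y+\nabla p/4$. Then $|\nabla\log\theta|^2+\nabla p\cdot\nabla Y=|\Xi|^2$, so
$$
\av{\omega\,\pa_tY}\ \ge\ \tfrac12\av{g^2|\Xi|^2}+\tfrac14\av{g^2|D^2\vp|^2}+\tfrac12\av{g^3p}.
$$
By (\ref{C5}), $\av{Y\pa_t\omega}=-\av{g^2V\nabla\vp\cdot\nabla Y}+\av{Yg^2V(\la-V)}$. Since $|\nabla p|\le2|D^2\vp|$, we have
$$
|V\nabla\vp\cdot\nabla Y|\le\tfrac12|\Xi|^2+\tfrac18|D^2\vp|^2+V^2.
$$
Altogether,
$$
\dot Z\ \ge\ \Ga/8-D+\av{Yg^2V(\la-V)}.
$$

Now $0\le Y\le2T+1$, so Lemma \ref{L51} gives $\av{g^2Y;\,Y>M}\le CT^{n+1}e^{-M}=CT^{-3}$. As $e\ge c/T$, the bound on $Z$ follows. As $V$ and $\la$ are bounded, we also get
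$$
\av{Yg^2V(\la-V)}\ \ge\ -MD-M|\la|\sqrt{GD}-CT^{-3}.
$$
Finally, by Lemma \ref{L52},
$$
M|\la|\sqrt{GD}=M\sqrt{\la^2G_3}\,\sqrt{D/b}\ \le\ \Ga/16+CM^2D/b.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
By (\ref{C5}) and Lemma \ref{L51},
\be \label{I5}
\int_0^T\frac De\,dt=\log\frac{e(0)}{e(T)}\le C\log T.
\ee
Since $Z\ge0$ and $e$ decreases, $(Z/\sqrt e)^{\displaystyle\cdot}\ge\dot Z/\sqrt e$. Also $b\ge\sqrt G\ge\sqrt e$. We divide (\ref{H5}) by $\sqrt e$ and integrate, using (\ref{I5}), to obtain
\be \label{J5}
\int_0^T\frac{\Ga+D}{\sqrt e}\,dt\le C\log^3T.
\ee
This gives the first part of (\ref{E5}). We have $\sqrt e\le G_3^{1/3}$, so on $\Sigma$ Lemmas \ref{L51} and \ref{L52} show that the integrand is at least $cG_3^{2/3}\ge cT^{-2/3}$. This gives the first part of (\ref{D5}).

For the second part we use the cutoff $\zeta=\min\{1,(24b-1)_+\}$, which equals $1$ outside $\Sigma$. From $\dot G=-4\av{ug^2V}$ and $\dot G_3=-6\av{ug^3V}$ we get $|\dot b|\le10\sqrt{D/G}$. Where $\dot\zeta\ne0$ we have $1/24\le b\le1/12$, so $G\le C(\Ga+D)$ by Lemma \ref{L52}. Therefore $|\dot\zeta|\le C\sqrt{D(\Ga+D)}/e$, and (\ref{H5}) yields
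$$
\frac d{dt}\,\frac{\zeta^2Z}e\ \ge\ \frac{\zeta^2\dot Z}e-CM\zeta|\dot\zeta|\ \ge\ \frac{\zeta^2\Ga}{32e}-\frac{CM^2D}e-\frac C{T^2}.
$$
Integrating, we find that $\int_0^T\zeta^2\Ga/e\,dt\le C\log^3T$. Outside $\Sigma$, Lemma \ref{L52} gives $\la^2\le C(\Ga+D)/e$. With (\ref{I5}) this proves (\ref{D5}).

It remains to bound the energy. Let $a\ge1$, and let $f$ be the continuous odd function which equals $\int_0^y(\cosh y')^{-4}dy'$ on $[0,a]$, is linear on $[a,2a]$, and vanishes beyond $2a$. Then $|f|,|f'|\le1$ and $f'(\vp)\ge g^2-C/a$. Integration by parts gives $\av{f'(\vp)}=\av{f'(\vp)p}-\av{f(\vp)\Delta\vp}$. Since $g\ge e^{-4a}$ where $|\vp|\le2a$, it follows that
$$
e\le G\le C/a+e^{12a}\,\Ga+Ce^{4a}\sqrt\Ga.
$$
There is a time $t\le T$ at which $\Ga\le CT^{-1}\log^3T$. For large $T$ we take $a=(\log T)/24$, and conclude that $e(T)\le e(t)\le C/\log T$.
\end{proof}

A small curvature is still compatible with a pattern of thin parallel stripes. In the plane we can exclude this in part, by another property of the initial distribution which is inherited for every multiplier. The solution is an increasing function of the $\xi_k$, so by the inequality of Harris \cite{ha} increasing events for $\vp(\cdot,t)$ are positively correlated. We use this to combine crossings, as in percolation theory. Let $B_R$ be the disc of radius $R$ about the origin.

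\begin{proposition} \label{P6}
Let $n=2$, and suppose $\chi$ is invariant under rotation by $\pi/2$. There is a $c_1>0$ such that
$$
\La(t)=\sup\{R\ge0:\ P(u(\cdot,t)\text{ has no zero in }B_R)\ge c_1\}
$$
satisfies $(1+\La)^{-3}\le C\Ga$. In particular $\int_0^T[1+\La(t)]^{-3}dt\le C\log^3T$ for $T\ge3$.
\end{proposition}
\begin{proof}
It suffices to find $c_1,c_2>0$ such that $\La(t)\ge\ve R$, where $\ve=1/100$, whenever $R$ is large and $\Ga\le c_2R^{-3}$. For a small constant $\delta$, let $\mathcal G$ be the event
$$
\int_{B_{2R}}\left[g^2|D^2\vp|^2+g^3p\right]dx\le\delta/R.
$$
Markov's inequality gives $P(\mathcal G^c)\le Cc_2/\delta$.

Suppose that $\mathcal G$ occurs and that $\vp$ has a zero in $B_{\ve R}$. Since $\vp$ and $p$ are uniformly Lipschitz, for large $R$ we have $|\nabla\vp|^2\ge1/2$ on $B_{2R-1}\cap\{|\vp|\le2\}$. By the coarea formula there are levels $a\in(0,1)$ and $a'\in(1,2)$ on which the integral of the squared curvature over $B_{2R-1}$ is at most $C\delta/R$. Following $\nabla\vp$ from the zero, we reach both levels within distance $3$. If $\delta$ is small, the level curves through the points reached turn by at most $\ve$ over a length $2R$. In arc length, each of them therefore satisfies
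\be \label{K5}
|\gamma(l)-l\nu|\le3\ve R,\qquad|l|\le R,
\ee
for some unit vector $\nu$.

For a unit vector $v$, let $A_v$ be the event that $\{\vp\ge1\}$ contains a path which joins the short sides of the rectangle $\{|x\cdot v|\le R/2,\ |x\cdot v^\perp|\le4\ve R\}$ inside it. This event is increasing. Fix an $\ve$-net of $q$ unit vectors.

We may assume that $\vp$ has a zero in $B_{\ve R}$ with probability at least $1/2$, since otherwise there is nothing to prove. We take $c_2$ so small that $P(\mathcal G^c)\le1/(32q^2)$. By (\ref{K5}) for the level $a'$, some $v$ in the net has $P(A_v)\ge1/(4q)$. Rotation invariance and the Harris inequality then give
$$
P(A_v\cap A_{v^\perp}\cap\mathcal G)\ \ge\ 1/(32q^2)=:c_1.
$$

On this event $\vp$ has no zero in $B_{\ve R}$. Otherwise the curve at level $a$ satisfies (\ref{K5}), with $\nu$ making an angle at least $\pi/4$ with one of the two axes. It then crosses the corresponding rectangle from one long side to the other. So it meets a path on which $\vp\ge1$, which is impossible since $a<1$.
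\end{proof}

\end{document}
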